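# Paradoxical games with long memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** A losing game whose rules depend on the last two results can be made to win by mixing it with a fair coin, but only for a few percent of the possible rules. Here the rules depend on the last $m$ results. We prove that, when the $2^m$ coins are chosen at random, the gain multiplied by $2^{m/2}$ converges to an explicit Gaussian series, simultaneously for all schedules of switching. This gives the limiting volume of the paradoxical region in closed form. For strict alternation the volume is $1/24$ at $m=2$ and tends to $1/12$ as $m\to\infty$. The least upper bound of the limit over fixed periodic schedules is $\arcsin(1/\sqrt3)/2\pi\approx0.098$. Under random switching the limiting gain is given by Kac's random power series, and it can reverse its sign any number of times.

---

A Brownian particle can be driven along a ratchet potential by switching the potential on and off, although neither state produces a current by itself [1,2]. Parrondo's games turn this mechanism into coin tossing: two games that do not win separately can win in combination [3]. In the first games, the coin was selected by the player's capital modulo 3. Parrondo, Harmer and Abbott [4] showed that it can be selected by the last two results instead. They also reported, from a numerical mesh, that this enlarges the paradoxical region of parameter space about fifty times, and they proposed studying other history-based rules.

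The two-step games are now well studied. Kay and Johnson combined two such games [5], and Ethier and Lee proved limit theorems for the profit [6]. Luck expanded the gain of general schedules in a regime of weak contrast [7]. The paradox nevertheless remains rare. For the capital-dependent games, with the bias of the simple coin also free, the region has volume about $0.0003$ [7]. For the equal random mixture of the two-step games, on the three-dimensional slice plotted in [4], the exact volume is $(9\ln9-8\ln8-3)/8\approx0.0174$ [8]. Periodic patterns in a related three-player game give volumes up to $0.0268$ [9].

These volumes come from explicit formulas for Markov chains with a few states. A game that remembers $m$ results has $2^m$ parameters, and that method soon becomes impractical. We know of no result that says whether the paradox becomes negligible or more common as the memory grows.

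In this Letter we answer this question. We find the limiting law of the gain for all schedules at once, with no assumption of weak contrast. Every periodic schedule that uses both games has a positive limiting volume, given by Eq. (14) below. For alternation and for the equal mixture, this volume is at least twice its value for the two-step games.

The games are as follows. Let $x_t=\pm1$ be the result of round $t$, and call $W_t=(x_{t-m},\dots,x_{t-1})$ the state. There are $N=2^m$ states, and game B has one coin for each.

| Game | State | Prob. of win | Prob. of loss |
|---|---|---|---|
| A | any | $1/2$ | $1/2$ |
| B | $w$ | $[1+b(w)]/2$ | $[1-b(w)]/2$ |

As in the parameter-space analysis of [4], game A is fair. By continuity, any instance of the paradox survives when A is given a small enough negative bias.

The biases $b(w)$ are drawn once, independently, from a fixed symmetric distribution on $(-1,1)$ with variance $\sigma^2>0$. The uniform distribution has $\sigma^2=1/3$. In that case probabilities are ordinary volumes in the unit cube of the $N$ winning probabilities. We write $\langle\cdot\rangle$ for averages over the play, and $\mathbb E$ and $\mathbb P$ for averages and probabilities over the choice of coins.

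A *schedule* is a sequence $\eta_t\in[0,1]$. In round $t$, independently of everything else, B is chosen with probability $\eta_t$. A constant sequence is a random mixture, and a sequence of zeros and ones is a deterministic pattern. Given the past, $x_t=x$ has probability $[1+\eta_t\,x\,b(W_t)]/2$. Therefore

$$\langle x_t\rangle=\eta_t\langle b(W_t)\rangle. \tag{1}$$

For $y=(y_1,y_2,\dots)$ in the compact space $K=[0,1]^{\mathbb N}$, let $\Psi_m(y)$ be the limit of $\langle b(W_0)\rangle$ when $\eta_{-j}=y_j$ and the start of play recedes to $-\infty$. For fixed coins, any state leads to any other in $m$ rounds with a probability bounded below uniformly in $y$. So the limit exists uniformly in $y$, does not depend on the initial state, and is continuous on $K$. Through Eq. (1), this one function gives the long-time gain of every schedule. In particular, if $\eta\not\equiv0$ has period $T$ and mean $\bar\eta$, the gain per round is

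$$\mu_m(\eta)=\bar\eta\,\Lambda_\eta\Psi_m,\qquad 
\Lambda_\eta f=\frac{\sum_{t=1}^T\eta_t\,f(\eta_{t-1},\eta_{t-2},\dots)}{\sum_{t=1}^T\eta_t}. \tag{2}$$

For a finite set $S$ of positive integers, put $y_S=\prod_{j\in S}y_j$ and $\ell(S)=\max S$, with $y_\emptyset=1$ and $\ell(\emptyset)=0$. Let the $\xi_S$ be independent standard normal variables. **Our main result is that, as $m\to\infty$,**

$$\sqrt N\,\Psi_m\ \Longrightarrow\ \Psi,\qquad 
\Psi(y)=\sum_S\sigma^{|S|+1}\,2^{-\ell(S)/2}\,\xi_S\,y_S . \tag{3}$$

The convergence is in distribution, in the space of continuous functions on $K$ with the maximum norm $\|\cdot\|$.

The series is summed in order of increasing $\ell(S)$. To see that it converges, put $\rho=(1+\sigma^2)/2<1$. The part with $\ell(S)=\ell$ has variance at most $\rho^\ell$ at each $y$. It is affine in each of $y_1,\dots,y_\ell$, so its norm is attained at one of $2^\ell$ corners. Its expected norm is therefore at most $[2(\ell+1)\rho^\ell\ln2]^{1/2}$, which is summable.

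Equation (3) can be read in terms of the good and bad coins of [4]. The term $S=\emptyset$ is the plain average of all the biases. Each other term measures how the coins tossed at the lags in $S$ steer the player towards a good or a bad coin. Playing A at one of those lags deletes the term, and this can change the sign of the sum.

We now prove Eq. (3). The difficulty is that the gain is only of order $N^{-1/2}$, while nearly deterministic coins can trap the play on cycles of states. We control both effects with high moments and a count of walks, in the tradition of random matrix theory [10] and of random walks on sparse random digraphs [11].

We begin with an exact expansion. Start the play in round $-n$, with $n\ge m$, from any state, and let $\langle\cdot\rangle_0$ denote the average over fair tosses. Then

$$\langle b(W_0)\rangle=\Big\langle b(W_0)\prod_{j=1}^n\big[1+y_j\,x_{-j}\,b(W_{-j})\big]\Big\rangle_0 .$$

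To expand the product, define

$$Z_S(v)=\Big\langle b(W_0)\prod_{j\in S}x_{-j}\,b(W_{-j})\ \Big|\ W_{-\ell(S)}=v\Big\rangle_0,\qquad 
Y_\ell(y,v)=\sum_{\ell(S)=\ell}y_S\,Z_S(v).$$

Let $Z_S$ and $Y_\ell(y)$ be the averages of these quantities over the $N$ states $v$. Under fair tosses, $W_{-\ell}$ is exactly uniform if $\ell\le n-m$. Take $n=(C+1)m$, with a positive integer $C$ to be chosen later. Since the initial state was arbitrary, we obtain

$$\Big\|\Psi_m-\sum_{\ell\le Cm}Y_\ell\Big\|\le R:=\sum_{Cm<\ell\le(C+1)m}\max_v\|Y_\ell(\cdot,v)\|. \tag{4}$$

Note that $Z_S(v)=0$ if two successive elements $j>j'$ of $S\cup\{0\}$ differ by more than $m$. Indeed, the toss $x_{-j}$ then belongs to none of the states that appear in the product, so its sign averages out. We drop such sets $S$.

Next we bound the moments of $Y_\ell$. A *walk* is a sequence of $\ell+1$ successive states, or equivalently a word of $m+\ell$ letters $\pm1$. We call its $\ell+1$ time points *slots*. The quantity $Z_S(v)$ is $2^{-\ell}$ times a signed sum, over the walks from $v$, of the product of the biases at the *marked* slots $-j$, $j\in S\cup\{0\}$. The first and last slots are marked, and successive marks are at most $m$ steps apart.

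Let $r\ge2$ be even. An $r$-tuple of walks has $\tau=r(\ell+1)$ slots. Let $d_v$ be the number of its slots at state $v$, and let $u$ be the number of distinct states it visits. Call a slot *repeated* if its state has $d_v\ge2$. Call a tuple *covered* if, in each of its walks, the first and last slots are repeated and successive repeated slots are at most $m$ steps apart.

Fix the moduli $|b(v)|$, and let $\mathbb E_s$ average over the signs of the biases, which are independent and fair. In the expansion of an $r$th power, a term survives only if every state is marked an even number of times. Its tuple must then be covered. We bound each term by its modulus and sum over all even markings. At a state $v$ this gives

$$\tfrac12\big[(1+|b(v)|)^{d_v}+(1-|b(v)|)^{d_v}\big]=2^{d_v-1}g_v,$$

where, with $p_v=(1+|b(v)|)/2$,

$$g_v=p_v^{d_v}+(1-p_v)^{d_v}\le p_v^{d_v-1}\le1 .$$

Hence, for every $y$,

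$$\sum_v\mathbb E_s\,Y_\ell(y,v)^r\le M,\qquad 
\mathbb E_s\,Y_\ell(y)^r\le N^{-r}M,\qquad 
M=2^r\sum_{\text{covered}}2^{-u}\prod_{v\text{ visited}}g_v . \tag{5}$$

The sum in $M$ includes all starting states.

To estimate $M$ we need two counts. Put $q=\tau^{6(1+\ell/m)}$ and consider tuples of $h\le r$ walks. Call a tuple *connected* if its walks cannot be split into two nonempty groups with no state in common.

**(a)** There are at most $q^h\,2^{h(m+\ell)/2}$ covered tuples.

**(b)** There are at most $q^hN^h2^u$ tuples with exactly $u$ states. At most $q^hN\,2^u$ of them are connected. At most $q^h2^u$ are connected and contain a walk that visits some state twice.

To prove (a), choose in each walk a minimal set of repeated slots that contains both ends and has gaps at most $m$. By minimality, any two consecutive gaps add up to more than $m$, so the set has at most $2(1+\ell/m)$ elements. Pair each chosen slot with another slot at the same state. There are at most $\tau^{4h(1+\ell/m)}\le q^h$ possible lists of pairs. The chosen states cover every letter of every word. A given list therefore forces each of the $h(m+\ell)$ letters to equal a letter in a different position, and at most half of the letters are free.

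To prove (b), we encode a tuple by a list of pairs of slots and some explicit letters. Suppose that a partly revealed walk is to be extended by a block of $k\le m$ steps. Let $i$ be the last step of the block that arrives at a state already seen, either before the block or earlier within it. Record that slot together with an earlier slot at the same state. If there is no such step, put $i=0$ and record a trivial pair.

The first $i$ letters of the block are the last $i$ letters of the state reached at step $i$. If the partner slot was revealed before the block, these letters are known. If it lies $e$ steps earlier within the block, each of them equals the letter $e$ places before it, so they can be recovered in order. The other $k-i$ letters are given explicitly, and each of them leads to a new state. Reversing the word gives the same encoding for a backward extension.

A walk can be started in three ways:

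1. Give its first state, at the cost of a factor $N$.
2. Record a pair of slots at which it meets a walk already revealed.
3. If it is the first walk revealed and it visits a state twice, record the two ends of a simple cycle in it and give the $k$ letters appended along that cycle. These determine the $k$ states of the cycle, because a closed walk of $k$ steps spells a word of period $k$.

The rest of the walk takes at most $2+\ell/m$ blocks. Thus at most $3(1+\ell/m)$ pairs are recorded per walk, and there are at most $q^h$ lists. The list determines the number of explicit letters, which is at most $u$. Starting every walk in the first way gives the first bound in (b). In a connected tuple, all walks after the first can be started in the second way. Starting the first walk in the first or the third way gives the other two bounds.

We now show that the remainder $R$ in Eq. (4) is negligible. Call a state *sharp* if $p_v>1-\delta$, and put $\alpha=\mathbb P(p_v>1-\delta)^{1/16}$. Since $\alpha\to0$ as $\delta\to0$, we may take $0<\delta\le1/2$ with $\alpha\le1/8$. Let $G$ be the event that, for every $k$:

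- each simple cycle of $k$ states contains at most $k/16$ sharp states;
- each simple path of $k$ states contains at most $(k+m)/16$ sharp states.

This event depends only on the moduli. There are at most $2^k$ such cycles and $N2^k$ such paths, and each has $2^k$ subsets. Therefore

$$\mathbb P(G^c)\le\big[1+(2\alpha)^m\big]\sum_{k\ge1}(4\alpha)^k\le16\alpha. \tag{6}$$

Erasing loops splits the slots of any walk into simple cycles and one simple path. On $G$, a walk with $\ell\ge m$ thus has at most $(\ell+1+m)/16\le(\ell+1)/8$ sharp slots, and an $r$-tuple has at most $\tau/8$.

Split the sum in $M$ into two parts. By (a), the tuples with $u\ge3\tau/4$ contribute at most $q^rN^{r/2}2^{-\tau/4}$. For the other tuples, $\sum_v(d_v-1)=\tau-u>\tau/4$, and sharp states account for at most $\tau/8$ of this. Hence $\prod_vg_v\le(1-\delta)^{\tau/8}$. By (b), these tuples contribute at most $\tau q^rN^r(1-\delta)^{\tau/8}$. So, on $G$ and for $\ell\ge m$,

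$$M\le\big[4\tau qN(1-\delta)^{\ell/8}\big]^r. \tag{7}$$

Choose $r$ with $2^{1/r}\le(1-\delta)^{-1/16}$, and choose $C$ with $(1-\delta)^{C/16}\le1/4$. The norm of $Y_\ell(\cdot,v)$ is attained at one of $2^\ell$ corners. For $\ell>Cm$, Eqs. (5) and (7) and Hölder's inequality then give

$$\mathbb E\Big[\mathbf 1_G\max_v\|Y_\ell(\cdot,v)\|\Big]\le 2^{\ell/r}\,4\tau qN(1-\delta)^{\ell/8}\le\frac{4\tau q}{N}.$$

For $\ell\le(C+1)m$, the factor $\tau q$ is bounded by a polynomial in $m$. Consequently

$$\sqrt N\;\mathbb E[\mathbf 1_GR]\longrightarrow0. \tag{8}$$

We turn to the terms with $\ell\le Cm$. Keep $C$ fixed, and let $r$ again be any even number. Split each covered tuple into its connected components. These are covered, and they involve disjoint sets of coins. Thus $\mathbb EM$ is at most the sum, over the partitions of the $r$ walks, of $\prod M_h$. The product has one factor for each part, $h$ is the size of that part, and

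$$M_h=2^h\sum_{\substack{\text{connected, covered}\\ h\text{-tuples}}}2^{-u}\;\mathbb E\prod_vg_v .$$

A single covered walk must visit some state twice, so (b) gives $M_1\le2\tau q$. For $h\ge3$, (b) gives $M_h\le2^h\tau q^hN$.

For $h=2$, the pairs in which some walk visits a state twice contribute at most $4\tau q^2$, again by (b). In any other pair, the two walks share $k\le\ell+1$ states. Each shared state has $d_v=2$ and $\mathbb Eg_v=\rho$, and every other visited state has $g_v=1$. Since $2\rho>1$, the weight of such a pair is

$$2^{-2(\ell+1)}(2\rho)^k\le(\rho/2)^{\ell+1}.$$

Counting these pairs by (a), we get $M_2\le4\tau q^2(1+N\rho^\ell)$.

Put $\kappa=\max\{\sqrt\rho,\,2^{-1/(6C)}\}<1$. For $\ell\le Cm$ we have both $\kappa^{2\ell}\ge\rho^\ell$ and $\sqrt N\kappa^\ell\ge N^{1/3}$. The three estimates therefore combine into

$$M_h\le\big(4\tau q\sqrt N\,\kappa^\ell\big)^h\qquad(1\le h\le r). \tag{9}$$

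There are at most $r^r$ partitions, so Eq. (5) gives $\mathbb E[\sqrt N\,Y_\ell(y)]^r\le(4r\tau q\kappa^\ell)^r$. Taking the maximum over the $2^\ell$ corners, we find

$$\sqrt N\,\mathbb E\|Y_\ell\|\le a_\ell:=4r\,[r(\ell+1)]^{6C+7}\,(2^{1/r}\kappa)^\ell\qquad(\ell\le Cm). \tag{10}$$

We now fix $r$ so large that $2^{1/r}\kappa<1$. Then $\sum_\ell a_\ell<\infty$, and $a_\ell$ does not depend on $m$.

It remains to identify the limits of the terms with $\ell\le L$, for fixed $L$ and large $m$. Call a walk *generic* if no block of $m-L$ consecutive letters occurs twice in its word. For each $\ell\le L$, at most $(2L+1)^22^{2L}$ walks are not generic. Discarding them changes $\sqrt N Z_S$ by $O(N^{-1/2})$. The states of a generic walk are distinct, so each remaining term of $Z_S$ is $\pm N^{-1}2^{-\ell(S)}$ times a product of $|S|+1$ independent biases.

Two marked generic walks with the same set of marked states must coincide, marks included. To see this, take a block of $m-L$ letters that is common to all states of the first walk. It occurs exactly once in each of the two words. Its position inside a marked state therefore fixes the relative time of that state in both walks. So the marked states have the same order and spacing in both, and the first and last of them spell out the whole word.

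Distinct terms are thus centered and uncorrelated. Since $Z_S$ has $N2^{\ell(S)}-O(1)$ terms,

$$N\,\mathbb E[Z_SZ_{S'}]\longrightarrow\delta_{SS'}\,\sigma^{2|S|+2}\,2^{-\ell(S)}. \tag{11}$$

Each term shares a coin with a bounded number of others. The $k$th cumulant of any fixed linear combination of the $\sqrt N Z_S$ is therefore $O(N^{1-k/2})$, which tends to zero for $k\ge3$. This is the usual dependency-graph argument [12]. It follows that $\sqrt N\sum_{\ell\le L}Y_\ell$ converges in distribution to the part of the series (3) with $\ell(S)\le L$.

Finally, Eqs. (4), (6), (8) and (10) and Markov's inequality give, for every $\epsilon>0$,

$$\limsup_{m\to\infty}\ \mathbb P\Big(\sqrt N\,\Big\|\Psi_m-\sum_{\ell\le L}Y_\ell\Big\|>\epsilon\Big)\le16\alpha+\frac1\epsilon\sum_{\ell>L}a_\ell . \tag{12}$$

Let $L\to\infty$ and then $\delta\to0$. The truncation error tends to zero in probability, so the limits in $m$ and $L$ may be interchanged [13]. This completes the proof of Eq. (3).

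We can now measure the parameter space. For a periodic schedule $\eta\not\equiv0$, let

$$V_m(\eta)=\mathbb P\big(\mu_m(1)<0<\mu_m(\eta)\big)$$

be the probability that B loses alone while the schedule wins. The substitution $b(w)\to-b(-w)$ preserves the distribution of the coins and reverses every gain. So the reverse paradox has the same probability, and B loses with probability at most $1/2$.

Put $\varphi_S=\Lambda_\eta y_S\in[0,1]$. This is the conditional frequency with which a round of B is preceded by rounds of B at all the lags in $S$. Define also the weights

$$\nu(S)=(1-\sigma^2)\,\sigma^{2|S|}\,2^{-\ell(S)} .$$

The number $\ell(S)$ is the sum of the $|S|$ gaps of $S\cup\{0\}$. Summing over the gaps gives

$$\sum_{|S|=k}2^{-\ell(S)}=1\qquad(k\ge0), \tag{13}$$

so $\nu$ is a probability distribution. By Eqs. (2) and (3), the rescaled gains of B and of $\eta$ converge to a centered Gaussian pair. Such a pair with correlation $\cos\theta$ has signs $(-,+)$ with probability $\theta/2\pi$. Hence

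$$\lim_{m\to\infty}V_m(\eta)=\frac{\theta}{2\pi},\qquad 
\cos\theta=\frac{\sum_S\nu(S)\varphi_S}{\big[\sum_S\nu(S)\varphi_S^2\big]^{1/2}}. \tag{14}$$

Since $\varphi_\emptyset=1$, the angle vanishes only if every $\varphi_S$ equals $1$, which forces $\eta\equiv1$. Every periodic schedule that uses both games therefore has a positive limiting volume.

For the random mixture $\eta\equiv\gamma$ we have $\varphi_S=\gamma^{|S|}$. For the pattern with one B after every $T-1$ rounds of A, $\varphi_S$ is $1$ if $S$ consists of multiples of $T$, and $0$ otherwise. Summing the geometric series gives, respectively,

$$\sin\theta=\frac{\sigma(1-\gamma)}{1-\gamma\sigma^2},\qquad\qquad 
\cos^2\theta=\frac{1-\sigma^2}{1-\sigma^2/(2^T-1)}. \tag{15}$$

For any periodic schedule, $\varphi_S^2\le\varphi_S$ and $\varphi_{\{T\}}>0$. Thus $\cos^2\theta\ge\sum_S\nu(S)\varphi_S>\nu(\emptyset)=1-\sigma^2$. The two families in Eq. (15) approach this bound as $\gamma\to0$ or $T\to\infty$. We conclude that

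$$\sup_\eta\ \lim_{m\to\infty}V_m(\eta)=\frac{\arcsin\sigma}{2\pi}, \tag{16}$$

and that the supremum is not attained.

For a comparison on equal terms, we need the volumes for $m=2$ in the full four-dimensional cube. Let $s_1,s_2$ be the probabilities of winning after loss–loss and loss–win. Let $s_3,s_4$ be the probabilities of losing after win–loss and win–win. By [4], B loses when $s_1s_2<s_3s_4$, and the equal mixture wins when

$$(s_1+\tfrac12)(s_2+\tfrac12)>(s_3+\tfrac12)(s_4+\tfrac12).$$

Under alternation, the stationary probability $P$ of winning a round of B satisfies $P(s_3+s_4)=(1-P)(s_1+s_2)$. So alternation wins when $s_1+s_2>s_3+s_4$. The paradox for the mixture also implies this inequality.

By symmetry we may take $s=s_1>s_2$ and double the result. The two inequalities $s_1s_2<s_3s_4$ and $s_1+s_2>s_3+s_4$ then force $s_3,s_4<s$. Therefore

$$V_2=2\int_0^1ds\int_0^s\!\!\int_0^s\Big[\frac{s_3s_4}{s}-\max(\lambda,0)\Big]ds_3\,ds_4 .$$

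Here $\lambda=s_3+s_4-s$ for alternation, and $\lambda=(s_3+\frac12)(s_4+\frac12)/(s+\frac12)-\frac12$ for the mixture. The inner double integral of the first term is $s^3/4$. That of $\max(\lambda,0)$ is $s^3/6$ for alternation and $(2s+1)[2s^2-2s+\ln(1+2s)]/16$ for the mixture. Integrating over $s$, and setting $\sigma^2=1/3$ in Eq. (15), gives the following volumes.

| Schedule | $m=2$ | $m\to\infty$ |
|---|---|---|
| Equal random mixture | $\frac13-\frac9{32}\ln3\approx0.0243$ | $\frac1{2\pi}\arcsin\frac{\sqrt3}5\approx0.0563$ |
| Alternation AB | $\frac1{24}\approx0.0417$ | $\frac1{12}\approx0.0833$ |

The pattern AAB has limiting volume about $0.0923$, and the bound (16) is about $0.0980$.

Consider now the dependence on the mixing probability. Group the terms of Eq. (3) by $|S|$ and use Eq. (13). As a function of $\gamma$, with the maximum norm,

$$\sqrt N\,\frac{\mu_m(\gamma)}{\gamma}\ \Longrightarrow\ F(\gamma)=\sigma\sum_{k\ge0}\zeta_k\,(\sigma\gamma)^k , \tag{17}$$

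where the $\zeta_k$ are independent standard normal variables. This is the infinite version of Kac's random polynomial [14].

The values of $F$ at distinct points have a nondegenerate joint Gaussian law. So, for every $k$, the gain reverses its sign at least $k$ times with a probability that stays bounded away from zero as $m\to\infty$. For $m=2$ at most one reversal is possible, since the gain has the sign of a polynomial of degree at most two in $\gamma$ that vanishes at $\gamma=0$.

Equation (17) also covers a player who chooses $\gamma$ after seeing the coins. Both $F(1)$ and $\max F$ have continuous distributions, because of the independent additive term $\sigma\zeta_0$. The probability that B loses and some mixture wins therefore converges to

$$V^*=\mathbb P\big(F(1)<0<\max F\big)=\tfrac12\,\mathbb P(F\text{ changes sign on }[0,1]).$$

The real zeros of $\sum_k\zeta_kz^k$ have mean density $1/[\pi(1-z^2)]$ on $(-1,1)$ [15]. Bounding the probability of a sign change by the mean number of zeros, and using Eq. (15) with $\gamma\to0$, we get

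$$\frac{\arcsin\sigma}{2\pi}\le V^*\le\frac{\operatorname{artanh}\sigma}{2\pi}. \tag{18}$$

For uniform coins, this places $V^*$ between $0.0979$ and $0.1049$.

More strongly biased coins do much better. In the variable $\beta=\operatorname{artanh}(\sigma\gamma)$, the correlation of two values of $F$ is $1/\cosh(\beta-\beta')$. As $\sigma\to1$, the range of $\beta$ becomes arbitrarily long, and the values of $F$ at $k$ equally spaced points of that range become independent. The probability of no sign change is then at most $2^{1-k}+o(1)$ for every $k$, so

$$V^*\longrightarrow\tfrac12\qquad(\sigma\to1). \tag{19}$$

This is the largest value possible. Taking first $m\to\infty$ and then $\sigma\to1$, the probability that a losing game can be made to win by a random mixture with a fair coin tends to one.

In summary, the history-dependent paradox of [4] occupies a positive fraction of parameter space in the limit of long memory. One Gaussian series gives this fraction for every periodic schedule, its least upper bound, and the limiting gain curve of random mixtures. The larger region comes with a smaller typical gain, of order $2^{-m/2}$ per round. We have not estimated the rate of convergence of the volumes, and whether they increase monotonically with $m$ remains open.

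---

[1] A. Ajdari and J. Prost, C. R. Acad. Sci. Paris II **315**, 1635 (1992).

[2] R. D. Astumian and M. Bier, Phys. Rev. Lett. **72**, 1766 (1994).

[3] G. P. Harmer and D. Abbott, Nature **402**, 864 (1999).

[4] J. M. R. Parrondo, G. P. Harmer and D. Abbott, Phys. Rev. Lett. **85**, 5226 (2000).

[5] R. J. Kay and N. F. Johnson, *Winning combinations of history-dependent games*, arXiv:cond-mat/0207386.

[6] S. N. Ethier and J. Lee, Electron. J. Probab. **14**, 1827 (2009).

[7] J.-M. Luck, *Parrondo games as disordered systems*, arXiv:1905.04140.

[8] S. N. Ethier and J. Lee, *Parrondo games with spatial dependence*, arXiv:1202.2609. The volume is computed there for a three-player game, whose paradoxical region is shown to equal that of the history-dependent game.

[9] S. N. Ethier and J. Lee, *Parrondo games with spatial dependence, II*, arXiv:1206.6195.

[10] Z. Füredi and J. Komlós, Combinatorica **1**, 233 (1981).

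[11] C. Bordenave, P. Caputo and J. Salez, Probab. Theory Relat. Fields **170**, 933 (2018).

[12] S. Janson, Ann. Probab. **16**, 305 (1988).

[13] P. Billingsley, *Convergence of Probability Measures*, 2nd ed. (Wiley, 1999), Theorem 3.2. If $X_{m,L}\Rightarrow X_L$ for each $L$, $X_L\Rightarrow X$, and $\lim_L\limsup_m\mathbb P(\|X_m'-X_{m,L}\|>\epsilon)=0$ for every $\epsilon>0$, then $X_m'\Rightarrow X$.

[14] M. Kac, Bull. Amer. Math. Soc. **49**, 314 (1943).

[15] A. Edelman and E. Kostlan, Bull. Amer. Math. Soc. **32**, 1 (1995).
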